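\documentclass[12pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{\bf\Large Endless Conversations in Cheap Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent An informed sender and a receiver exchange cheap-talk messages before the receiver acts. Aumann and Hart (2003) give them an infinite sequence of stages. Krishna (2004) asks whether conversations that end with probability one achieve just as much, and whether an infinite sequence of stages exhausts what talk can do. We show that both answers are negative. We construct a single game with finitely many states and actions in which, for every countable limit ordinal $\lambda$, there is a prior with the following property. Talk of length $\lambda$ can give every type of sender a payoff of at least one, while every equilibrium that almost surely ends earlier gives him zero. The construction repeatedly slides a belief along a payoff line and then rotates the line by randomization.

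\medskip
\noindent\textit{Keywords}: long cheap talk, bimartingale, marginal incentives, jointly controlled lottery, transfinite conversation

\medskip
\noindent\textit{JEL Classification}: C72, D82, D83
\end{abstract}

\newpage

\section{Introduction}

It has been known since \citet{F90} and \citet{AH03} that a conversation can achieve more than a single message, even when only one party has anything to reveal. An expert may be willing to disclose part of what he knows only after the two parties have randomized over how the rest will be used. That disclosure may in turn make another randomization useful, and so on. Any deadline can therefore be costly, and Aumann and Hart let the players talk for an infinite sequence of stages before acting. This paper studies whether that is the right amount of time.

Specifically, we take up two questions posed by \citet{K04} for games with finitely many states and actions. Write $\omega$ for the order type of the natural numbers. First, are $\omega$ stages ever fully needed, or can every equilibrium payoff be obtained from a conversation that ends with probability one? Second, are $\omega$ stages always enough, or can the players gain by resuming their conversation once these stages are over? The two questions bear on how the model should be read. A conversation that ends with probability one is an ordinary conversation without a deadline. If such conversations achieved everything, the infinite horizon would be a harmless convenience.

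We show that it is not harmless, and that no countable horizon is long enough. There is one finite game in which, depending on the prior, the sender gains from talk only if the conversation lasts $\omega$ stages, or $\omega+\omega$ stages, or $\lambda$ stages for any given countable limit ordinal $\lambda$. Shorter conversations do not approximate the gain. They give the sender nothing.

Like \citet{LS22}, we use the receiver's randomization to adjust the sender's payoffs, and our geometry resembles theirs. In their two-state model, a response of the receiver is a line that gives the sender's payoff at each belief, and its slope is the sender's marginal incentive. Truthful reporting requires these lines to support a convex function. Lyu and Suen find the optimal experiment by two operations. One slides a belief along a fixed line until it reaches a boundary. The other uses the receiver's randomization to rotate a line about a fixed point. In a conversation two similar operations can be repeated, because a message moves the belief while holding payoffs fixed, and a lottery moves payoffs while holding the belief fixed.

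In Section \ref{s:stairs}, we let beliefs encode a point and payoffs encode a line through it. Sliding and rotating then carry the pair down the graph of a convex function, and each kink costs at least one move. A convex function can have kinks of any countable order type, so this produces conversations of any countable length.

The set of endings required by this argument is curved, whereas the endings available in a finite game form a finite union of polytopes. Section \ref{s:verify} closes this gap. We replace each ending by a further conversation that finishes with probability one, and that can be held only if the ending is legitimate. Section \ref{s:main} turns the polytopes into a game and proves the main theorem. It also shows that the equilibrium correspondence of long cheap talk need not have a closed graph.

\medskip
\textbf{\emph{Related literature.}}
Our paper belongs to the literature on multistage versions of the sender-receiver model of \citet{CS82}. \citet{H85} and \citet{AH03} characterize equilibrium payoffs by bimartingales. \citet{F84,F90} shows that finite games can require an unbounded number of stages, but her conversations end with probability one. \citet{K04} gives a geometric condition under which almost surely finite conversations achieve everything and stages beyond $\omega$ add nothing. To our knowledge, neither question has been settled without such a condition.

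The closest mathematical work is \citet{AH86}. They distinguish the sets generated by bounded, almost surely finite, and arbitrary bimartingales, and they separate these sets by examples. From their examples we take two ideas: a path of shrinking steps whose exit probabilities are summable, and a cycle of splits that sustains itself. The examples that separate their last two classes are not derived from finite games. We obtain the separation within finite games and extend it to every countable limit ordinal. Our construction also uses the jointly controlled lotteries of Aumann, Maschler and Stearns \citep[see][]{AM95}, the counter machines of \citet{M67}, and the encoding of machines by piecewise affine maps, as in \citet{Mo90} and \citet{KCG94}.

Other papers measure the value of additional stages. \citet{LR20} show that a sender with state-independent preferences gains nothing from long cheap talk relative to one message. \citet{CGHP17} study a class of equilibria of the Crawford--Sobel game in which payoffs increase with the horizon, without a jump at infinity. \citet{PSSZ23} show that, when players commit to a protocol, optimal welfare may be approached only as the number of rounds grows. \citet{AGT23} compare long cheap talk with mediation. Finally, transfinite processes appear in \citet{L94} on iterated elimination and in \citet{C21} on dialogues that lead to consensus. Those results rely on infinite strategy or state spaces, while our underlying game is finite.

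\section{The Model}

There is a finite set $\Theta$ of states and a finite set $A$ of actions. The state $\theta$ is drawn from a full-support prior $\mu_0$ and is observed by the sender only. We also call it the sender's type. Payoffs are $u_S(a,\theta)$ for the sender and $u_R(a,\theta)$ for the receiver.

Fix a finite message set $M$ with at least two elements. For a countable ordinal $\alpha$, the game $\Gamma_\alpha(\mu_0)$ has one stage for each $\beta<\alpha$. At each stage the two players simultaneously send public messages in $M$. After all stages, the receiver chooses an action. Strategies are Borel behavior strategies. A strategy profile generates a distribution of plays by transfinite recursion, using an independent uniform random variable for each choice. Equilibrium means Bayesian Nash equilibrium. The game $\Gamma_\omega$ is the long cheap talk of \citet{AH03}.

\begin{definition}
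An equilibrium of $\Gamma_\alpha$ \emph{ends before} $\lambda$ if, with probability one, there is a $\beta<\lambda$ with $\beta\le\alpha$ such that the receiver's final mixed action has a degenerate distribution conditional on the messages of the stages before $\beta$.
\end{definition}

If $\alpha<\lambda$, every equilibrium of $\Gamma_\alpha$ ends before $\lambda$. An almost surely finite conversation ends before $\omega$. We analyze conversations through the following processes.

\begin{definition}
A \emph{bimartingale of length} $\alpha$ is a bounded martingale $(X_\beta,Y_\beta)_{\beta\le\alpha}$ in a product of Euclidean spaces, with a deterministic initial value, such that:
\begin{enumerate}[(i),nosep]
\item for each $\beta<\alpha$, either $X_{\beta+1}=X_\beta$ a.s.\ or $Y_{\beta+1}=Y_\beta$ a.s.;
\item at each limit ordinal $\gamma$, the $\sigma$-field $\F_\gamma$ is generated by the $\F_\beta$ with $\beta<\gamma$.
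\end{enumerate}
It \emph{leads to} a set $T$ if $(X_\alpha,Y_\alpha)\in T$ a.s. It \emph{settles before} $\lambda$ if, almost surely, $Y$ is constant from some time $\beta<\lambda$ with $\beta\le\alpha$ onward.
\end{definition}

We call the passage from $\beta$ to $\beta+1$ a \emph{move}. Three standard facts are used throughout. First, by L\'evy's theorem, the value at a limit ordinal is the almost sure limit along any increasing cofinal sequence. Closed conditions therefore survive limits. Second, if $\psi$ is continuous and convex in each argument separately, then $\psi(X,Y)$ is a submartingale. If $\psi$ is affine in each argument, it is a martingale. This follows by transfinite induction, using Jensen's inequality at moves and bounded convergence at limits. Third, optional stopping holds because there are only countably many times. For the same reason we can discard null sets at all times at once, and we usually omit the words ``almost surely.''

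The next lemma is Doob's change of measure. It lets us condition on a branch of the conversation.

\begin{lemma}\label{l:cond}
Let $T$ be compact, and let $(X,Y)$ be a bimartingale that starts at positive multiples of $(1,x)$ and $(1,y)$. Suppose that
\[
X_\alpha\otimes Y_\alpha=h\,(1,x')\otimes(1,y'),
\]
where $h,x',y'$ are random, $h\ge0$, and $(x',y')\in T$ whenever $h>0$. Then a bimartingale of the same length leads from $(x,y)$ to $T$. It settles before $\lambda$ if $(X,Y)$ does.
\end{lemma}

\begin{proof}
Let $X^0,Y^0$ be the first coordinates, and let $Q$ be the probability with density $h/\E h$. The process $X\otimes Y$ is a martingale. Hence $X^0_\beta Y^0_\beta=\E[h\mid\F_\beta]$, which is positive $Q$-a.s., and $X_\beta Y^0_\beta=\E[h(1,x')\mid\F_\beta]$. Dividing gives $X_\beta/X^0_\beta=\E_Q[(1,x')\mid\F_\beta]$. Likewise $Y_\beta/Y^0_\beta=\E_Q[(1,y')\mid\F_\beta]$. Each ratio is unchanged whenever its numerator is, so these ratios give the required bimartingale under $Q$.
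\end{proof}

\section{Descending a Convex Function}\label{s:stairs}

We first solve the problem for a set of endings $T\subset[0,1]^3\times[0,1]^3$ that does not come from a finite game. Write $x=(t,z,\xi)$ and $y=(m,c,\eta)$. We read $(t,z)$ as a point in the plane and $(m,c)$ as the line $t'\mapsto mt'-c$. The coordinates $\xi$ and $\eta$ record which convex function is being descended.

Fix a computable sequence $q_1,q_2,\ldots$ of rationals in $(0,\frac12)$ that contains every such rational. For any set $N$ of positive integers, let
\[
\chi_N=\sum_{n\in N}3^{-n},\qquad
\varphi_N(t)=\sum_{n\in N}2^{-n-1}(t-q_n)^+,\qquad
\varphi_N^*(m)=\max_{t\in[0,1]}\{mt-\varphi_N(t)\}.
\]
The number $\chi_N$ determines $N$. The function $\varphi_N$ is convex, with slopes in $[0,\frac12]$. Let $T$ consist of the origin $o$ and the two sets
\begin{align*}
T_1&=\big\{\big(1,\ m-\varphi_N^*(m),\ \chi_N;\ \ m,\ \varphi_N^*(m),\ m\chi_N\big): m\in[0,\tfrac12],\ N\text{ arbitrary}\big\},\\
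T_2&=\big\{\big(t,\ \varphi_N(t),\ t\chi_N;\ \ 1,\ t-\varphi_N(t),\ \chi_N\big): t\in[0,\tfrac12],\ N\text{ arbitrary}\big\}.
\end{align*}
In $T_1$, the line supports $\varphi_N$ and the point has slid along it to $t=1$. In $T_2$, the point is on the graph of $\varphi_N$ and the line has rotated about it to slope $1$.

The set $T$ is compact. It is also \emph{computable}: given $k$, an algorithm can produce a finite set of rational points within Hausdorff distance $2^{-k}$ of $T$. Indeed, replacing $N$ by $N\cap\{1,\ldots,k\}$ changes each coordinate by at most $2^{-k}$, and the coordinates are $1$-Lipschitz in $m$ and $t$.

\begin{definition}
A \emph{split} writes a point as a convex combination of two points, where all three have the same $x$ or all three have the same $y$. A \emph{ladder} of length $\lambda$ is a family of \emph{rungs} $(Z_\beta)_{\beta\le\lambda}$ in $[0,1]^6$ that is continuous at limit ordinals and ends at $Z_\lambda=o$, such that each $Z_\beta$ with $\beta<\lambda$ splits into $Z_{\beta+1}$, with positive weight, and an \emph{exit} in $T$.
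\end{definition}

\begin{proposition}\label{p:stairs}
For every countable limit ordinal $\lambda$ there is a point $x^\lambda\in[0,1]^3$ such that:
\begin{enumerate}[(a),nosep]
\item for some $y$, a ladder of length $\lambda$ starts at $(x^\lambda,y)$;
\item for every $y$, no bimartingale that leads from $(x^\lambda,y)$ to $T$ settles before $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of part (a)]
Choose a strictly decreasing family $(k_\beta)_{\beta<\lambda}$ of rationals in $(0,\frac12)$ with infimum $0$. To do so, cut $\lambda$ into $\omega$ consecutive intervals and embed the $j$th of them, in reverse order, in the rationals of $(2^{-j-1},2^{-j})$. Write $k_\beta=q_{n_\beta}$ and $N=\{n_\beta:\beta<\lambda\}$, and drop the subscript $N$. The $k_\beta$ are the kinks of $\varphi$. For $\beta\le\lambda$, define
\[
\ell_\beta(t)=\sum_{\beta\le\gamma<\lambda}2^{-n_\gamma-1}(t-k_\gamma),
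\]
and let $s_\beta$ be the slope of this line. Let $\kappa_0=\frac34$, and let $\kappa_\beta=\inf_{\gamma<\beta}k_\gamma$ for $\beta>0$. For $\beta<\lambda$ we have $s_\beta>0$, the line $\ell_\beta$ supports $\varphi$ on $[k_\beta,\kappa_\beta]$, and the left derivative of $\varphi$ at $k_\beta$ is $s_{\beta+1}$. Put
\[
x(t)=(t,\varphi(t),\chi t),\qquad y_\beta=(s_\beta,-\ell_\beta(0),\chi s_\beta),\qquad x^\lambda=x(\tfrac34).
\]

From $(x(\kappa_\beta),y_\beta)$, slide the point along $\ell_\beta$. With weight $(1-\kappa_\beta)/(1-k_\beta)$ it moves to $x(k_\beta)$. Otherwise it moves to $(1,\ell_\beta(1),\chi)$, which is an exit in $T_1$. Next, rotate the line about $(k_\beta,\varphi(k_\beta))$. With weight $(1-s_\beta)/(1-s_{\beta+1})$ it becomes $y_{\beta+1}$. Otherwise it becomes $(1,k_\beta-\varphi(k_\beta),\chi)$, which is an exit in $T_2$. Since $k_\beta=\kappa_{\beta+1}$, we have reached $(x(\kappa_{\beta+1}),y_{\beta+1})$.

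These rungs are continuous at limits, and $(x(\kappa_\lambda),y_\lambda)=o$. Two splits for each $\beta<\lambda$ give order type $\lambda$, because $\lambda$ is a limit ordinal.
\end{proof}

The weights telescope, so the ladder is descended all the way with probability $(1-\frac34)(1-s_0)\ge\frac18$. We now show that there is no shortcut.

\begin{proof}[Proof of part (b)]
Consider a bimartingale of length $\alpha$ that leads from $(x^\lambda,y)$ to $T$. The conditions $z=mt-c$ and $\xi m=t\eta$ hold on $T$ and are affine in each of $x$ and $y$. They therefore hold at all times. By convexity, all coordinates stay in $[0,1]$ and $\xi\le t$. Define
\[
f=\varphi(t)-z,\qquad g=\varphi^*(m)-c.
\]
Thus $f=0$ means that the point is on the graph of $\varphi$, and $g=0$ means that the line supports $\varphi$. Also $f+g=\varphi(t)+\varphi^*(m)-mt\ge0$.

\emph{Step 1: The convex function never changes.} We claim that
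\[
\Delta:=m(\xi-\chi t)=t(\eta-\chi m)
\]
is always zero. This is true initially and survives limits. If $\Delta=0$ and $tm>0$, then $\xi=\chi t$ and $\eta=\chi m$, and the side that does not move keeps $\Delta=0$. If $tm=0$, the nonnegative martingale $tm$ stays at zero, and $|\Delta|\le tm$. This proves the claim.

At a terminal point of $T_1$ built from a set $N'$, the equation $\Delta=0$ gives $N'=N$ or $m=0$. In both cases $g=0$. At a terminal point of $T_2$ it gives $N'=N$ or $t=0$, and in both cases $f=0$. At $o$ we have $f=g=0$. The function $f^+g^+$ is nonnegative, convex in each of $x$ and $y$, and zero at the end. Hence $f^+g^+=0$ at all times.

\emph{Step 2: At all times $\min\{f,g\}=0$. Moreover, $(t,z)$ cannot move when $g>0$, and $(m,c)$ cannot move when $f>0$.} The equality holds initially and survives limits. It survives any move from $f=g=0$, since one side is fixed.

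Suppose that $f=0<g$. A move of $y$ leaves $f=0$. After a move of $x$ we have $f\le0$ by Step 1, while the conditional mean of $f$ is at least zero by convexity. So again $f=0$. The old point and all possible new points thus lie both on the line and on the graph. If $t$ moved with positive probability, the convex function $t'\mapsto\varphi(t')-mt'+c$ would have three distinct zeros. It would then be nonnegative on $[0,1]$, contradicting $g>0$.

The case $g=0<f$ is symmetric. It uses the convex function $m'\mapsto\varphi^*(m')-m't+z$ and the identity $\varphi(t)=\max_{m'\in[0,1]}\{m't-\varphi^*(m')\}$.

\emph{Step 3: If $g=0$, then $t$ is at least the leftmost point where the line touches $\varphi$. If $f=0$ and $t>0$, then $m$ is at least the left derivative of $\varphi$ at $t$.} Suppose that $g=0$ at some time. Stop the process at the first time, from then on, at which $f=0$, or at $\alpha$ if there is none. By Step 2, the line does not change in the meantime. When we stop, either $t$ is a point of contact, or the process has ended in $T_1$ and $t=1$. Optional stopping gives the first assertion. For the second, stop when $g=0$ or at $\alpha$. The point does not change in the meantime, and when we stop, either $m$ is the slope of a line that supports $\varphi$ at $t$, or $m=1$.

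\emph{Step 4: At each time $\beta<\lambda$ with $\beta\le\alpha$, we have $t\ge\kappa_\beta$ and $m\ge s_\beta$.} At time $0$ this follows from Step 3. It survives limits because $\kappa$ and $s$ are continuous at limits. Suppose that it holds at $\beta$.

If the next move changes $t$, then $g=0$ before and after the move. The line has slope at least $s_\beta$, while the slopes of $\varphi$ to the left of $k_\beta$ are at most $s_{\beta+1}<s_\beta$. So the line does not touch $\varphi$ there, and Step 3 gives $t\ge k_\beta=\kappa_{\beta+1}$ after the move. If the move changes $m$, then $f=0$ before and after it. Since $t\ge k_\beta$, Step 3 gives $m\ge s_{\beta+1}$ after the move.

\emph{Step 5: The process ends at $o$ with positive probability.} The initial slope is less than $1$. Otherwise $m=1$ throughout and the process ends in $T_2$, where $t\le\frac12$. This is impossible because $t$ has mean $\frac34$. Hence the martingale $(1-t)(1-m)$ has a positive mean. It vanishes on $T_1\cup T_2$, so $o$ has positive probability.

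At $o$ the slope is zero, but by Step 4 the slope is positive at every time before $\lambda$. The process therefore does not settle before $\lambda$.
\end{proof}

\section{Verification by Polytopes}\label{s:verify}

We now replace $T$ by a finite union of products of polytopes. In a larger space, each point of $T$ will begin a sequence of splits that carries out a test for membership in $T$. The splits can be continued only as long as the test has not failed.

\begin{proposition}\label{p:verify}
There are an integer $b\ge2$, rational affine maps $\iota,\iota':\R^3\to\R^d$, and a finite union
\[
G=\bigcup_k P_k\times Q_k\subset\R^d\times\R^d
\]
of products of rational polytopes, with the $P_k$ pairwise disjoint, such that:
\begin{enumerate}[(a),nosep]
\item The point $(\iota 0,\iota'0)$ belongs to $G$. For each $(x,y)\in T$, the point $(\iota x,\iota'y)$ begins an infinite sequence of splits that move the two coordinates alternately. Each split leads to a point of $G$ with weight $1-1/b$, and to the next split with weight $1/b$.
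\item If a bimartingale leads from $(\iota x,Y)$ to $G$ for some $Y$, then a bimartingale of the same length leads from $(x,y)$ to $T$ for some $y$. If the first settles before $\lambda$, so does the second.
\end{enumerate}
\end{proposition}

We give the construction and prove part (a) here. Part (b) is proved in the Appendix. The only properties of $T$ that we use are that it is compact, is computable, and contains $o$.

\medskip
\textbf{\emph{The test.}}
Consider the following algorithm, whose input is a point of $[0,1]^6$. In round $k$ it reads one more binary digit of each coordinate, which locates the input in a closed cube of side $2^{-k}$. It then computes a $2^{-k}$-approximation of $T$, and halts if the cube is at distance greater than $2^{-k}$ from this approximation. Whichever binary expansions are read, it runs forever if and only if the input is in $T$.

Any algorithm that reads its input bit by bit can be executed by a counter machine \citep{M67}. Such a machine has finitely many control states and finitely many counters, initially zero, which it can increment, test for zero, and decrement when positive. Store a counter of value $j$ in a real register as $r=1-2^{-j}$. Each instruction then consists of a closed \emph{guard}, which the register must satisfy, and an affine map:
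\begin{center}
\begin{tabular}{lll}
\hline
Instruction & Guard & Map\\ \hline
increment & $0\le r\le1$ & $r\mapsto(1+r)/2$\\
find a counter zero & $r=0$ & $r\mapsto r$\\
decrement & $1/2\le r\le1$ & $r\mapsto2r-1$\\
read input digit $\delta\in\{0,1\}$ & $\delta/2\le r\le(\delta+1)/2$ & $r\mapsto2r-\delta$\\ \hline
\end{tabular}
\end{center}
We divide the registers between two sides. The $X$-side holds $x$ and the counters. The $Y$-side holds $y$ and some idle registers, so that each side has a vector in $[0,1]^n$.

We represent the machine by a finite directed graph in which $X$-nodes and $Y$-nodes alternate. Each node $i$ has a guard $D_i\subset[0,1]^n$ and an affine map $L_i:D_i\to[0,1]^n$ for the registers of its side. A control state is an edge from an $X$-node to a $Y$-node. An instruction is a path through four new nodes, from the $Y$-node of one control state to the $X$-node of the next. Its first two new nodes carry the guards and maps of the two sides. Finally, a path $0\to1\to2\to3$ of new nodes leads into the initial control state. Here $0$ is an $X$-node, and these four nodes have guard $[0,1]^3\times\{0\}$. All unspecified guards are $[0,1]^n$, and all unspecified maps are the identity.

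Every cycle of the underlying undirected graph has at least six edges. In particular, two distinct nodes have at most one common neighbor, and no node is both a predecessor and a successor of another.

A \emph{run} is an infinite path $i_2=2,\,i_3=3,\,i_4,\ldots$ together with vectors $r_k\in D_{i_k}$ such that $r_{k+2}=L_{i_k}r_k$. By construction,
\begin{equation}\label{e:run}
(x,y)\in T\iff\text{there is a run with }r_2=(x,0)\text{ and }r_3=(y,0).
\end{equation}

\textbf{\emph{The polytopes.}}
The two sides must agree on the path that they follow. For this purpose each carries one more number $w$, whose digits list the nodes to come. Give the nodes $i\notin\{0,1\}$ distinct even digits $\delta(i)\ge0$, and let $b$ be an integer larger than all of them. The intervals $I_i=[\delta(i)/b,(\delta(i)+1)/b]$ are pairwise disjoint. Put $I_0=I_1=\{0\}$.

The space of each side has one block of coordinates $(p_i,r_i,w_i)\in\R\times\R^n\times\R$ for each node $i$ of that side. We call $p_i$ the \emph{mass} at $i$, and we pad the two spaces with zeros to a common dimension $d$. Write $[i;r,w]$ for the vector that equals $(1,r,w)$ in block $i$ and zero elsewhere. Let
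\[
K_i=\{[i;r,w]:r\in D_i,\ w\in I_i\}.
\]
For each path $i\to j\to l$, let $W_{ijl}$ be the polytope of all vectors
\begin{equation}\label{e:exit}
\frac{b\,[i;r,w]-[l;L_ir,w']}{b-1},\qquad r\in D_i,\quad w\in I_i,
\end{equation}
where $w'=b(bw-\delta(i))-\delta(j)$ if $i\notin\{0,1\}$, and $w'$ ranges freely over $I_l$ if $i\in\{0,1\}$. Let $W_j$ be the convex hull of all the $W_{ijl}$ with middle node $j$. It is empty if there are none. Define $\iota x=[0;(x,0),0]$ and $\iota'y=[1;(y,0),0]$, and set
\[
G=\{(\iota0,\iota'0)\}\ \cup\bigcup_{X\text{-nodes }j}K_j\times W_j\ \cup\bigcup_{Y\text{-nodes }j}W_j\times K_j .
\]

The first factors of the nonempty pieces are pairwise disjoint. Those of the form $\{\iota0\}$ or $K_j$ lie in distinct single blocks, since $W_0$ is empty. A point of $W_j$ has positive mass at some predecessor of $j$ and negative mass at some successor. It is therefore not confined to one block, and it determines $j$ as the common neighbor of these two nodes.

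\begin{proof}[Proof of part (a)]
Let $(x,y)\in T$, and take a run as in (\ref{e:run}). Extend it by $i_0=0$, $i_1=1$, $r_0=r_2$ and $r_1=r_3$. Put $w_0=w_1=0$, and for $k\ge2$ put
\[
w_k=\sum_{j\ge0}\delta(i_{k+j})\,b^{-j-1}\in I_{i_k}.
\]
Then $V_k=[i_k;r_k,w_k]$ lies in $K_{i_k}$, and $(V_0,V_1)=(\iota x,\iota'y)$. For $k\ge2$ we have $w_{k+1}=bw_k-\delta(i_k)$. So for every $k$, by (\ref{e:exit}), $V_k$ is a convex combination of $V_{k+2}$, with weight $1/b$, and a point of $W_{i_{k+1}}$. The $k$th split does this while holding $V_{k+1}$ fixed.
\end{proof}

\section{Conversations of Every Countable Length}\label{s:main}

It remains to build a game in which the endings that the sender values are exactly those in $G$. The coordinate $X$ will be the receiver's belief. The coordinate $Y$ will be the sender's vector of marginal incentives, up to a constant.

Let $\Theta=\{0,1,\ldots,d\}$. For $X\in\R^d$, let $\mu(X)$ put probability $1/(d+1)+\varepsilon X_\theta$ on each $\theta\ge1$ and the rest on state $0$. Choose a rational $\varepsilon>0$ so small that $\mu(X)$ has full support on $\iota([0,1]^3)$ and on every $P_k$. Each belief equals $\mu(X)$ for a unique $X$, which is an affine function of the belief.

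Choose finitely many rational functions $\psi_l:\Theta\to\R$ and index sets $J_k$ such that
\[
P_k=\{X:\E_{\mu(X)}\psi_l\le0\text{ for all }l\in J_k\}.
\]
We think of each $\psi_l$ as a bet that the receiver may accept. She has two kinds of actions. A \emph{plain} action is a set $J$ of bets. A \emph{rewarding} action is a triple $(J,k,Y)$, where $J$ is a set of bets disjoint from $J_k$ and $Y$ is a vertex of $Q_k$. In both cases her payoff is $\sum_{l\in J}\psi_l(\theta)$.

The sender gets zero from every plain action. From $(J,k,Y)$ he gets $1$ in state $0$ and $C+Y_\theta$ in state $\theta\ge1$. The integer $C$ is large enough that all these payoffs lie in $[1,2C]$.

An action is optimal for the receiver if and only if it accepts every bet with positive expectation and none with negative expectation. Hence a rewarding action with index $k$ can be optimal at $\mu(X)$ only if $X\in P_k$. Conversely, if $X\in P_k$, every vertex of $Q_k$ appears in an optimal action, and randomization gives her every point of $Q_k$.

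\begin{proposition}\label{p:game}
Let $\lambda$ be a countable limit ordinal and let $x\in[0,1]^3$.
\begin{enumerate}[(a),nosep]
\item If a ladder of length at most $\lambda$ starts at $(x,y)$ for some $y$, then $\Gamma_\lambda(\mu(\iota x))$ has an equilibrium in which every type gets at least $1$.
\item Suppose that an equilibrium of $\Gamma_\alpha(\mu(\iota x))$ gives some type a positive payoff and ends before $\lambda$. Then, for some $Y$, a bimartingale leads from $(\iota x,Y)$ to $G$ and settles before $\lambda$.
\end{enumerate}
\end{proposition}

The proof is in the Appendix. It follows the logic of \citet{H85} and \citet{AH03}, but we give it in full because their theorems do not cover lengths beyond $\omega$.

\begin{theorem}\label{t:main}
There is a sender-receiver game with finitely many states and actions, and with rational payoffs, such that for every countable limit ordinal $\lambda$ there is a full-support prior $\mu^\lambda$ with the following properties.
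\begin{enumerate}[(a),nosep]
\item The game $\Gamma_\lambda(\mu^\lambda)$ has an equilibrium in which every type of sender gets at least $1$.
\item For every countable $\alpha$, every equilibrium of $\Gamma_\alpha(\mu^\lambda)$ that ends before $\lambda$ gives every type of sender $0$.
\end{enumerate}
The priors $\mu^\omega$ and $\mu^{\omega+\omega}$ can be taken to be rational.
\end{theorem}

\begin{proof}
Take the game above, which does not depend on $\lambda$, and let $\mu^\lambda=\mu(\iota x^\lambda)$. Part (a) follows from Propositions \ref{p:stairs}(a) and \ref{p:game}(a).

The sender's payoffs are nonnegative. So if part (b) failed, Proposition \ref{p:game}(b) would give a bimartingale that leads from $(\iota x^\lambda,Y)$ to $G$ and settles before $\lambda$. Proposition \ref{p:verify}(b) would then give one that leads from some $(x^\lambda,y)$ to $T$ and settles before $\lambda$. This contradicts Proposition \ref{p:stairs}(b).

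For the last assertion, arrange that $q_{3j}=2^{-j-2}$ and $q_{3j+1}=\frac14+2^{-j-2}$ for $j\ge1$, and list the rationals in the remaining positions. For $\lambda=\omega$, let $N=\{3j:j\ge1\}$. For $\lambda=\omega+\omega$, let $N=\{3j,3j+1:j\ge1\}$. In both cases $\chi_N$ and $\varphi_N(\frac34)$ are finite sums of rational geometric series, so $x^\lambda$ is rational.
\end{proof}

Taking $\lambda=\omega$ answers the first question in the Introduction. At the prior $\mu^\omega$ the sender can gain from long cheap talk, but only through a conversation that has a positive probability of never ending. Taking $\lambda=\omega+\omega$ answers the second. At that prior every equilibrium of the Aumann--Hart game gives the sender zero, yet a second infinite sequence of stages gives him at least one. Since every countable ordinal lies below a countable limit ordinal, no countable horizon serves for all priors, even in this one game.

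The theorem also has a consequence that involves only the standard horizon $\omega$.

\begin{corollary}
In the game of Theorem \ref{t:main}, the graph of the correspondence from priors to the sender's equilibrium payoffs in $\Gamma_\omega$ is not closed, even at full-support priors.
\end{corollary}

\begin{proof}
Let $N$ be the set used for $\lambda=\omega+\omega$, and let $N_j=N\cap\{1,\ldots,j\}$ for $j\ge3$. Define $x_j$ from $N_j$ as $x^\lambda$ was defined from $N$, so that $x_j\to x^\lambda$. The splits in the proof of Proposition \ref{p:stairs}(a) pass the finitely many kinks of $\varphi_{N_j}$ and arrive at $(k,0,k\chi_{N_j};0,0,0)$, where $k$ is the smallest kink. This point splits into $o$ and $(1,0,\chi_{N_j};0,0,0)\in T_1$, which completes a finite ladder. By Proposition \ref{p:game}(a), every type gets at least $1$ in some equilibrium of $\Gamma_\omega(\mu(\iota x_j))$. At the limiting prior, every equilibrium of $\Gamma_\omega$ gives every type $0$.
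\end{proof}

\section{Discussion}

Two features of a conversation are needed for our result. It must be possible to continue with probability close to one, so that infinitely many stages can pass without an ending. It must also be impossible to hurry, so that many small steps cannot be replaced by a large one. The ladder provides the first feature, since its exit probabilities are summable. Convexity provides the second. A point cannot slide unless the line supports the function, and a line cannot rotate unless the point is on the graph. Verification imposes these restrictions through branches that themselves end with probability one. The game is finite because the convex function, and with it the required length of the conversation, is stored in the prior.

Our result leaves several questions open. The number of states in our game depends on the size of a counter machine, and we have not tried to make it small. We do not know whether almost surely finite conversations suffice with two states, the case studied by \citet{LS22}. The game is also not generic, since the receiver is indifferent among actions that accept the same bets. We make no claim about generic payoffs. Finally, we use Nash equilibrium, as \citet{AH03} do. Part (b) of Theorem \ref{t:main} therefore holds under any refinement, but we have not examined refinements of the equilibrium in part (a).

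\newpage
\appendix
\section*{Appendix}

\begin{proof}[\bf Proof of Proposition \ref{p:verify}, part (b)]
Let $(X,Y)$ be a bimartingale of length $\alpha$ that leads to $G$, with $X_0=\iota x$. The \emph{support} of a vector is the set of nodes whose blocks are nonzero.

On $G$, each side has total mass one, and the tensor product of the blocks of an $X$-node and a $Y$-node is zero unless the two nodes are adjacent. These conditions are affine in each side, so they hold at all times. Thus both supports are nonempty, and every node of one is adjacent to every node of the other. Since two nodes have at most one common neighbor, at least one support is a singleton.

We say that the process is \emph{at} $j$ if the support of $j$'s side is $\{j\}$. It \emph{rests on} the edge $i\to j$ if it is at both $i$ and $j$. If it is at $j$ at time $\alpha$, then either it equals $(\iota0,\iota'0)$, or the vector of the other side lies in $W_j$.

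\begin{claim}\label{c:forward}
Suppose that the process is at $j$ at a stopping time $\tau$. Let $\tau'$ be the first time from $\tau$ on at which it rests on an edge leaving $j$, or $\alpha$ if there is none. Then it is at $j$ throughout $[\tau,\tau']$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:forward}]
Being at a given node is a closed condition, so it survives limits. Suppose that the process is at a node but does not rest. The other side is then supported on at least two nodes, which have only this node as a common neighbor. So the process is still at the node after the next move, whichever side moves. Hence it stays at any node until it rests or time $\alpha$ is reached.

It remains to show that if it rests on $i\to j$ at time $\beta$, it is at $j$ at time $\beta+1$. We may assume that $j$'s side moves. The process is then at $i$ at time $\beta+1$. It stays at $i$ until the first time $\tau''\ge\beta+1$ at which it rests, or until $\tau''=\alpha$. At $\tau''$, the vector $V$ of $j$'s side either has mass one on a single neighbor of $i$ or lies in $W_i$.

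The conditional expectation of $V$ at time $\beta$ is supported on $j$, so it has no mass on the predecessors of $i$. But $V$ has positive total mass on these predecessors unless it is supported on a single successor of $i$, in which case that mass is zero. So $V$ is supported on a single successor. Comparing masses shows that this successor is $j$. Taking the conditional expectation of $V$ at time $\beta+1$ proves the claim.
\end{proof}

\begin{claim}\label{c:sound}
Suppose that the process rests on $2\to3$ at a stopping time $\tau$. Then its registers are $(x',0)$ and $(y',0)$ for some $(x',y')\in T$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:sound}]
The masses at nodes $0$ and $1$ are nonnegative on $G$, because neither node is the last node of a path $i\to j\to l$. They are zero at $\tau$, so they stay zero. The process therefore ends in a piece of $G$ indexed by a node $j\notin\{0,1,2\}$.

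Let $e_i=1$ for $X$-nodes and $e_i=-1$ for $Y$-nodes, and consider the bilinear form
\[
B=\sum_{i\to j,\ i\notin\{0,1\}}e_i\big[(bw_i-\delta(i)p_i)\,p_j-p_iw_j\big].
\]
Suppose that the process is at $j\notin\{0,1,2\}$, and let $V$ be the vector of the other side. Then $B=-e_j\,[H(V)-h(V)w_j]$, where
\[
h(V)=\sum_{i\to j}p_i+b\sum_{j\to l}p_l,\qquad
H(V)=\sum_{i\to j}(bw_i-\delta(i)p_i)+\sum_{j\to l}(\delta(j)p_l+w_l).
\]
Substituting (\ref{e:exit}) shows that $h$ and $H$ both vanish on $W_j$. So $B$ is zero at time $\alpha$. Being a martingale, it is zero at all times from $\tau$ on.

We now analyze one step. Suppose that at a stopping time $\sigma\ge\tau$ the process rests on $i\to j$, with vectors $[i;r,w]$ and $[j;r',w']$. By Claim \ref{c:forward}, it stays at $j$ until the first time $\sigma'$ at which it rests on an edge leaving $j$, or until $\sigma'=\alpha$. Let $E$ be the event that it does rest on such an edge. Outside $E$ we have $V_{\sigma'}\in W_j$. All probabilities and expectations in (i)--(iv) are conditional on $\F_\sigma$. Optional stopping gives
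\begin{equation}\label{e:decomp}
[i;r,w]=\sum_{i'\to j\to l}\nu_{i'l}\,V^{i'l}+\E[\mathbf 1_EV_{\sigma'}],
\end{equation}
where $\nu_{i'l}\ge0$, $V^{i'l}\in W_{i'jl}$, and the $\nu_{i'l}$ sum to $1-\Pr(E)$.

\begin{enumerate}[(i)]
\item Only the first sum in (\ref{e:decomp}) contributes to the blocks of the predecessors of $j$, and it contributes nonnegative masses. Hence $\nu_{i'l}=0$ for $i'\ne i$. Block $i$ then gives $\Pr(E)=1/b$ and $(r,w)\in D_i\times I_i$.

\item On $[\sigma,\sigma']$, the product of $h(V)$ and block $j$ is a martingale. The function $h(V)$ starts at $1$ and ends at $b\mathbf 1_E$. So $(r',w')$ is the mean, given $E$, of $(r_j,w_j)$ at time $\sigma'$. Applying (i) at $\sigma'$, we get $w'\in I_j$.

\item On $E$, the nonnegative martingale $h(V)$ is positive throughout $[\sigma,\sigma']$. So $B=0$ gives $w_j=H(V)/h(V)$. It follows that $w_j$ changes neither when $V$ is fixed nor when $V$ moves, and it is continuous at limits. Thus $w_j=w'$ at $\sigma'$. If the process then rests on $j\to l$, the equation $B=0$ gives $w_l=bw'-\delta(j)$. By (ii) applied at $\sigma'$, this number lies in $I_l$. The intervals are disjoint, so $w'$ determines both $l$ and $w_l$.

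\item For any other successor $l'$ of $j$, the mass at $l'$ in (\ref{e:decomp}) forces $\nu_{il'}=0$. Blocks $i$ and $l$ of (\ref{e:decomp}) then show that the mean, given $E$, of $r_l$ at time $\sigma'$ is $L_ir$.
\end{enumerate}

Now iterate this step from $\sigma_2=\tau$. We obtain stopping times $\sigma_k$ and decreasing events $E_k$ on which the process rests on $i_k\to i_{k+1}$ at time $\sigma_k$. By (iii), the path $i_2,i_3,\ldots$ is determined at time $\tau$. By (i), $E_{k+1}$ has conditional probability $1/b$ at time $\sigma_k$ on $E_k$.

Let $\bar r_k$ be the mean of the registers of node $i_k$ at time $\sigma_k$, given $\F_\tau$ and $E_k$. By (i) and convexity, $\bar r_k\in D_{i_k}$. By (ii), $\bar r_{k+1}$ is also the mean of the registers of node $i_{k+1}$ at time $\sigma_k$, given $\F_\tau$ and $E_k$. Using this at $k+1$, together with (iv) and the fact that $L_{i_k}$ is affine, we get $\bar r_{k+2}=L_{i_k}\bar r_k$. So $(i_k,\bar r_k)_{k\ge2}$ is a run, and $\bar r_2,\bar r_3$ are the registers at time $\tau$. The claim follows from (\ref{e:run}).
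\end{proof}

To finish, note that node $1$ is the only neighbor of node $0$, so the process initially rests on $0\to1$. By Claim \ref{c:forward}, it stays at $1$ until it rests on $1\to2$, and then stays at $2$ until it rests on $2\to3$. Let $\tau$ be the first time it rests on $2\to3$, or $\alpha$ if it never does. Keeping only the first three registers of each block, define
\[
\bar X=(p_0,r_0)+b\,(p_2,r_2),\qquad \bar Y=(p_1,r_1)+b\,(p_3,r_3).
\]
Stopped at $\tau$, the pair $(\bar X,\bar Y)$ is a bimartingale that starts at $(1,x)$ and $(1,y)$ for some $y$. It settles before $\lambda$ if $(X,Y)$ does. At time $\tau$ there are four cases.
\begin{enumerate}[(1),nosep]
\item The process equals $(\iota0,\iota'0)$. Then $\bar X=\bar Y=(1,0)$, and $o\in T$.
\item $X\in W_1$. Then $\bar X=0$ by (\ref{e:exit}).
\item $Y\in W_2$. Then $\bar Y=0$ by (\ref{e:exit}).
\item The process rests on $2\to3$. Then $\bar X=b(1,x')$ and $\bar Y=b(1,y')$, with $(x',y')\in T$ by Claim \ref{c:sound}.
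\end{enumerate}
Lemma \ref{l:cond} gives the required bimartingale.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:game}, part (a)]
Map the ladder into $\R^d\times\R^d$ by $(\iota,\iota')$, and attach to each exit the sequence of splits from Proposition \ref{p:verify}(a). The result is a countable tree whose leaves, including the last rung, lie in $G$. At every vertex $(X,Y)$ of the tree, $X$ lies in $\iota([0,1]^3)$ or in some $P_k$, so $\mu(X)$ has full support.

The players move through this tree as follows. One message is called $0$, and all others are read as $1$.

A split of $X$ into $X'$ and $X''$, with weights $\nu$ and $1-\nu$, takes one stage. Type $\theta$ sends $0$ with probability $\nu\,\mu(X')(\theta)/\mu(X)(\theta)$, and the players move to $X'$ after $0$ and to $X''$ after $1$. The receiver's message is ignored. If $\nu=1$, both messages are ignored.

A split of $Y$ with weights $\nu$ and $1-\nu$ is a jointly controlled lottery. At each stage both players send fair random bits. The sums modulo two are the binary digits of a number in $[0,1]$. The lottery stops at the first digit that differs from that of a fixed binary expansion of $\nu$, and it selects the first branch if this digit is the smaller one.

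After a leaf $(X,Y)\in P_k\times Q_k$, both players send $0$ and ignore all messages. At the end the receiver mixes over optimal rewarding actions with index $k$ whose third components have mean $Y$. If some lottery or some attached sequence goes on for $\omega$ stages, both players likewise send $0$ from then on, and she takes a fixed action.

Suppose that at least one player follows these strategies. Then each lottery digit is fair and independent of the state and of the past. Every split therefore takes a finite, positive number of stages. Every attached sequence is left after finitely many splits, because every second split in it is a lottery. By induction, the rung with index $\gamma+j$, where $\gamma$ is zero or a limit ordinal and $j$ is finite, is reached finitely many stages after time $\gamma$ if it is reached at all. For $j=0$ it is reached exactly at time $\gamma$. Since $\lambda$ is a limit ordinal, a leaf is reached by time $\lambda$.

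Whatever the sender does, $Y$ is a bounded martingale along the tree. Splits of $X$ do not move it, lotteries have the prescribed weights, and the rungs are continuous at limits. So every strategy gives type $0$ the payoff $1$ and type $\theta\ge1$ the payoff $C+(\iota'y)_\theta$. These payoffs are at least $1$, since they are averages of payoffs from rewarding actions.

Whatever the receiver does, the joint distribution of the state and the leaf is unchanged. Only the splits of $X$ are informative, and their likelihood ratios telescope. So her posterior at each vertex is $\mu(X)$, including at limit rungs by continuity. Her prescribed action at each leaf is optimal at this posterior. Hence neither player has a profitable deviation.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:game}, part (b)]
Divide each stage into two moves, revealing first the sender's message and then the receiver's. This gives a filtration indexed by the ordinals up to $\alpha'=2\cdot\alpha$. Stage $\beta$ begins at time $2\cdot\beta$, which is less than $\lambda$ whenever $\beta<\lambda$.

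Let $P$ be the equilibrium distribution of messages, and let $P_\theta$ be this distribution given $\theta$. The posterior $\mu_\gamma$ is a $P$-martingale that does not change at the receiver's moves, and $P_\theta$ has density $\mu_\gamma(\theta)/\mu_0(\theta)$ on $\F_\gamma$. Let $U^\theta$ be type $\theta$'s payoff from the receiver's final mixed action. Then $U^0$ is the probability of a rewarding action, and
\begin{equation}\label{e:compare}
U^0\le U^\theta\le2C\,U^0 .
\end{equation}
Define $v^\theta_\gamma=\E_{P_\theta}[U^\theta\mid\F_\gamma]$ where $\mu_\gamma(\theta)>0$, and $v^\theta_\gamma=0$ elsewhere.

\begin{claim}\label{c:value}
The vector $v_\gamma$ is a $P$-martingale with terminal value $U$, and it does not change at the sender's moves.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:value}]
We begin with two observations. First, the receiver's final action is a best response to her posterior, and rewarding actions are optimal only at full-support beliefs. A type that has probability zero keeps probability zero. So whenever $\mu_\gamma$ lacks full support, $U=0$ and $v_\gamma=0$. In particular, $v_{\alpha'}=U$.

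Second, at the beginning of any stage,
\begin{equation}\label{e:mimic}
v^{\theta'}\le2C\,v^\theta\qquad\text{for all }\theta,\theta'.
\end{equation}
If the posterior lacks full support, both sides are zero. Otherwise, type $\theta$ can switch to the strategy of type $\theta'$ from this stage on. By (\ref{e:compare}) he then gets at least $v^{\theta'}/(2C)$, and this deviation cannot be profitable on a set of positive probability.

Consider a move of the sender. If the posterior lacks full support, $v=0$ before and after the move. Suppose that it has full support. Each message that a type sends with positive probability leaves his continuation payoff unchanged, for otherwise he would gain by always sending the best of these messages. If all types use the same set of messages, $v$ is therefore unchanged. Suppose instead that $\theta$ uses a message that some other type does not. After that message $v=0$, so $v^\theta=0$ before the move. By (\ref{e:mimic}), the whole vector $v$ is zero before the move. After the move, each type's coordinate is zero at the messages he uses, by indifference, and at the others, by definition.

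At a move of the receiver, the message has the same conditional distribution under $P$ and under each $P_\theta$. So $v$ has the martingale property under $P$ at this move.

Finally, let $\gamma$ be a limit ordinal, and let $\gamma_j\uparrow\gamma$ be beginnings of stages. On the event $\mu_\gamma(\theta)>0$, L\'evy's theorem under $P_\theta$ gives $v^\theta_{\gamma_j}\to v^\theta_\gamma$, $P$-almost surely. If $\mu_\gamma$ has full support, this covers all types. If it does not, then $v_\gamma=0$, and $v^\theta_{\gamma_j}\to0$ for any $\theta$ in its support. By (\ref{e:mimic}), $v_{\gamma_j}\to0$. Thus $v_{\gamma_j}\to v_\gamma$ in both cases. Transfinite induction and bounded convergence complete the proof.
\end{proof}

Write $\mu_\gamma=\mu(X_\gamma)$. By Claim \ref{c:value}, the vectors
\[
(1,X_\gamma)\qquad\text{and}\qquad\big(v^0_\gamma,\ v^1_\gamma-Cv^0_\gamma,\ \ldots,\ v^d_\gamma-Cv^0_\gamma\big)
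\]
form a bimartingale. Some type has a positive payoff, so $v^0_0>0$ by (\ref{e:compare}) and Claim \ref{c:value}. At the final time, if $U^0=0$, the second vector is zero. If $U^0>0$, then $X_{\alpha'}$ lies in some $P_k$. This $k$ is unique because the $P_k$ are disjoint, so all rewarding actions in use have index $k$. The second vector is then $U^0(1,Y')$ for some $Y'\in Q_k$.

Moreover, $v_\gamma=\E_P[U\mid\F_\gamma]$ is constant once the receiver's final mixed action is determined. Since the equilibrium ends before $\lambda$, the bimartingale settles before $\lambda$. Lemma \ref{l:cond}, applied to the compact set $G$, completes the proof.
\end{proof}

\newpage
\end{document}
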